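\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathrsfs}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[subsubsection]{Definition}
\newtheorem{construction}[subsubsection]{Construction}
\newtheorem{introrem}{Remark}

\newcommand{\defnword}[1]{\textbf{#1}}
\newcommand{\BT}[1]{\mathrm{BT}^{G,\mu}_{#1}}
\newcommand{\Int}{\mathbb{Z}}
\newcommand{\Rat}{\mathbb{Q}}
\newcommand{\Field}{\mathbb{F}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
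\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\Rg}{\mathscr{O}}
\newcommand{\Tet}{T_{\textup{\'et}}}
\newcommand{\alg}{\mathrm{alg}}
\newcommand{\pr}{\mathrm{pr}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\colim}{colim}

\begin{document}
\title[Quotient presentations for stacks of apertures]{Quotient presentations for stacks of truncated apertures, and algebraicity beyond the minuscule case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gardner and Madapusi proved Drinfeld's conjecture that $\BT{n}$ is a smooth $p$-adic formal Artin stack when $\mu$ is $1$-bounded, and Madapusi and Youcis algebraized this stack. We show that it is the completion of a quotient $[Q/\GL_N]$ with $Q$ a smooth quasi-affine scheme, for all $p$, all $n$ and all smooth affine $G$. This includes the types $E_6$ and $E_7$, where there is no $p$-divisible group to supply vector bundles.

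We then drop the hypothesis on $\mu$. For an arbitrary cocharacter, the restriction of $\BT{n}$ to perfectoid rings is represented by a quotient of the same kind over a finite ramified extension of the base. For reductive $G$, this extension can be chosen independently of $n$ if and only if $\mu$ is minuscule.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The aim of this paper is to strengthen the algebraicity theorem of Gardner--Madapusi~\cite[Theorem D]{GM}, conjectured by Drinfeld~\cite{Dr}, both in its conclusion and in the range of cocharacters that it covers.

Let $G$ be a smooth affine group scheme over $\Int_p$, let $\cO=W(k)$ for a finite field $k$, and let $\mu$ be a cocharacter of $G_{\cO}$. For a $p$-complete $\cO$-algebra $R$, an $n$-truncated $(G,\mu)$-aperture over $R$ is a $G$-torsor of type $\mu$ on $R^{\mathrm{syn}}\otimes\Int/p^n\Int$. These form a groupoid $\BT{n}(R)$. The theorem of Gardner--Madapusi says that, if $\mu$ is $1$-bounded, then $\BT{n}$ is a quasi-compact smooth $p$-adic formal Artin stack over $\cO$, of dimension zero and with affine diagonal.

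Write $\Lambda$ for the constant stack on the finite groupoid of $G$-torsors over $\Int/p^n\Int$. If $G$ has connected special fiber, this is the classifying stack of the finite group $G(\Int/p^n\Int)$. There is an \'etale realization $\Tet:\BT{n}(R)\to\Lambda(R[1/p])$. Our first result is:

\begin{introthm}\label{thmA}
Suppose that $\mu$ is $1$-bounded. Let $D$ be a Dedekind domain of characteristic zero with $p$-adic completion $\cO$; for instance $D=\cO$, or $D=\Int$ when $k=\Field_p$. For every $n\ge1$ there are an integer $N$ and a smooth quasi-affine $D$-scheme $Q$ with an action of $\GL_N$ such that
\[
[Q/\GL_N]^\wedge_p\simeq\BT{n}\quad\text{and}\quad[Q/\GL_N][1/p]\simeq\Lambda\times\Spec D[1/p].
\]
These two identifications are compatible with $\Tet$.
\end{introthm}

For a general cocharacter we prove:

\begin{introthm}\label{thmB}
Let $\mu$ be arbitrary. For every $n\ge1$ there are a finite totally ramified extension $\cO'$ of $\cO$, an integer $N$, and a smooth quasi-affine $\cO'$-scheme $Q$ with an action of $\GL_N$, such that $[Q/\GL_N]$ has generic fiber $\Lambda$ and
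\[
[Q/\GL_N](S)\simeq\BT{n}(S),
\]
functorially in the perfectoid $\cO'$-algebra $S$.
\end{introthm}

The extension $\cO'$ grows with $n$, and this cannot be avoided:

\begin{introthm}\label{thmC}
Suppose that $G$ is reductive, and let $\cO'$ be the ring of integers in a finite extension of $\cO[1/p]$. The following are equivalent:
\begin{enumerate}
\item $\mu$ is minuscule.
\item For infinitely many $n$, the restriction of $\BT{n}$ to perfectoid $\cO'$-algebras is represented by a smooth $p$-adic formal Artin stack over $\cO'$ with affine diagonal.
\end{enumerate}
\end{introthm}

\begin{introrem}
Here is how these results relate to earlier work.
\begin{itemize}
\item For $G=\GL_h$ and $\mu$ with weights $0,1$, the stack $\BT{n}$ classifies truncated Barsotti--Tate groups~\cite[Theorem A]{GM}. That stack is smooth over $\Int$ by a theorem of Grothendieck~\cite{Il}, and one presents it as a quotient by choosing a basis of the Hopf algebra; see~\cite{We}. Theorem~\ref{thmA} extends this presentation to all $1$-bounded pairs.
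\item Madapusi--Youcis~\cite{MY} showed that, for $1$-bounded $\mu$, the formal stack $\BT{n}$ is the completion of an algebraic stack with affine diagonal. This is the closest earlier result. We reprove it in the form that we need (Theorem~\ref{thm:alg}) and claim no novelty for it. What Theorem~\ref{thmA} adds is the quotient presentation, or equivalently~\cite{To} the resolution property.
\item Lau~\cite{LaG} showed that the special fiber of $\BT{n}$ is a gerbe over the stack of truncated displays. The latter is a quotient stack, but vector bundles pulled back from it do not detect the band of the gerbe.
\item All of these results assume $1$-boundedness. In characteristic $p$, stacks of truncated shtukas and displays for general cocharacters are studied in~\cite{LaF} and~\cite{VW}.
\end{itemize}
\end{introrem}

\begin{introrem}
Theorem~\ref{thmA} attaches to every truncated aperture over $R$, functorially, a finite projective $R$-module on which its automorphism group acts faithfully. This module is a substitute for the Hopf algebra of a truncated Barsotti--Tate group. The de Rham realizations cannot play this role, since they live only modulo $p^n$.
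\end{introrem}

\begin{introrem}
Theorem~\ref{thmB} concerns perfectoid rings only. It does not say that $\BT{n}$ is algebraic on all $p$-nilpotent rings, and the stack that it provides depends on choices. We prove Theorem~\ref{thmC} only for reductive $G$.
\end{introrem}

\subsection{Method of proof}

On a perfectoid ring $S$, the groupoid $\BT{n}(S)$ is computed by an explicit quotient stack $\cD$ over $k[z]$, evaluated on the tilt $S^\flat$. This holds for every $\mu$, and $\cD$ is \'etale away from $z=0$. By Newton's method, such a stack is controlled by its reduction modulo a fixed power of $z$. We can therefore transport $\cD$ to a stack $Y$ over a sufficiently ramified extension of $\cO$, much as Deligne~\cite{De} transports extensions between close local fields. A finite flat cover of $\cD$ can be transported along with it, and this provides enough vector bundles on $Y$. The outcome is Theorem~\ref{thmB}.

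If $\mu$ is $1$-bounded, then $Y$ maps to the algebraization $X$ of $\BT{n}$. This map is proper and flat, but it has infinitesimal relative stabilizers, so pushforward along it is not exact. Exactness is restored by tensoring with a Steinberg module, the device used by Andersen and Haboush for Kempf's vanishing theorem~\cite{Ja}. Pushing vector bundles down to $X$ then gives Theorem~\ref{thmA}.

For Theorem~\ref{thmC}, we find finite flat group schemes inside the automorphism groups of $\mu$-ordinary points, and apply theorems of Raynaud and Tate.

\subsection{Application to Shimura varieties}

Let $\mathscr{S}_K$ be an integral canonical model in the sense of~\cite{MY}. It carries a formally \'etale map from its completion to a stack of apertures, compatible with the canonical $p$-adic local system. By Theorems~\ref{thmA} and~\ref{thm:alg}, we obtain for every $n$ a diagram
\[
\mathscr{S}_K\longleftarrow\widetilde{\mathscr{S}}_K\longrightarrow Q,
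\]
in which the left arrow is a $\GL_N$-torsor and the right arrow is smooth and equivariant. The generic fiber of $Q$ is the quotient of $\GL_N$ by the Galois group of the level $p^n$ cover of the Shimura variety. Normalization commutes with smooth base-change. So the normalization of $Q$ in $\GL_N$ is a local model for the normalization of $\mathscr{S}_K$ at level $p^n$.

\subsection{Structure of the paper}

\begin{itemize}
\item Section~\ref{sec:perf} describes apertures over perfectoid rings and introduces $\cD$.
\item Section~\ref{sec:alg} gives an algebraization criterion, which is applied to both $X$ and $Y$.
\item Section~\ref{sec:untilt} constructs $Y$ and computes its perfectoid points.
\item Section~\ref{sec:res} proves Theorems~\ref{thmA} and~\ref{thmB}, and Section~\ref{sec:sharp} proves Theorem~\ref{thmC}.
\end{itemize}

\section{Notation and other conventions}

\begin{enumerate}
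\item We fix $G$, $\mu$ and $n$, and set $q=\#k$. No condition is imposed on $\mu$ unless we say so. All rings are classical, and $\widehat R$ is the $p$-adic completion of $R$.

\item $C$ is a completed algebraic closure of $\cO[1/p]$, with residue field $\kappa$. A \defnword{base ring} is a Dedekind domain of characteristic zero whose $p$-adic completion is identified with the ring of integers in a finite extension of $\cO[1/p]$ inside $C$. Such a ring is excellent. Points valued in $\cO_C$ or $\kappa$ are taken over the base ring at hand.

\item Perfectoid rings are meant in the sense of~\cite[\S3]{BMS}. They are reduced, and $p$-completely \'etale algebras over them are perfectoid~\cite[\S2.1]{CS}. For a perfectoid $\cO$-algebra $S$, we write $S^\flat=\varprojlim_{x\mapsto x^q}S/p$, with $k$-linear projections $\pi_s:S^\flat\to S/p$ for $s\ge0$. If $\xi$ generates the kernel of $\theta:W(S^\flat)\to S$ and has image $\xi_0$ in $S^\flat$, then $\pi_s$ is surjective with kernel $(\xi_0^{q^s})$.

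\item $G_n$ is the smooth affine $\Field_p$-group $R\mapsto G(W_n(R))$. By Lang's theorem, $\Lambda\times\Spec\Field_p$ is the stack of $G_n$-torsors equipped with an isomorphism to their Frobenius pullback; see~\cite[Lemma 3.3]{Va}. We write $\Lambda=\bigsqcup_iB\Gamma_i$, with $\Gamma_i$ finite groups.

\item A Noetherian stack has the \defnword{resolution property} if every coherent sheaf on it is a quotient of a vector bundle. For a normal Noetherian stack with affine diagonal, this is equivalent to being of the form $[Q/\GL_N]$ with $Q$ a quasi-affine scheme~\cite[Theorem 1.1]{To}.
\end{enumerate}

We will use four standard facts repeatedly.
\begin{itemize}
\item[(F1)] If $R$ is $p$-torsion free and Henselian along $p$, then $R[1/p]$ and $\widehat R[1/p]$ have equivalent categories of finite \'etale algebras~\cite[Proposition 5.4.53]{GR}. If $R$ is a filtered colimit of rings $R_i$, then finite \'etale covers of $\widehat R[1/p]$, objects of $\Lambda(\widehat R[1/p])$, and maps between these therefore descend to some $R_i[1/p]$.

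\item[(F2)] Let $R$ be normal, flat and of finite type over a base ring. Then $\widehat R$ is normal, and it is the ring of power-bounded elements in the affinoid algebra $\widehat R[1/p]$. An element of $R[1/p]$ lies in $R$ if and only if its value at every $\cO_C$-point of $R$ is integral. This follows from excellence and~\cite[\S\S6.2--6.3]{BGR}.

\item[(F3)] An \'etale map of affinoids over a finite extension of $\Rat_p$ that is bijective on $C$-points is an isomorphism. Indeed, it is a surjective open immersion~\cite[\S\S7.3.3, 8.2.1]{BGR}.

\item[(F4)] For $S$ perfectoid, $S[1/p]$ and $S^\flat[1/\xi_0]$ have equivalent categories of finite \'etale algebras. For $R$ $p$-complete and $p$-torsion free, a finite \'etale cover of $R[1/p]$ is the same as a compatible family of finite \'etale covers of the affinoid perfectoid spaces over the generic fiber of $\Spf R$. See~\cite[Theorems 7.4.5, 10.4.2]{SW} and~\cite[Proposition 9.7]{Sch}. In particular, $R\mapsto\Lambda(\widehat R[1/p])$ satisfies \'etale descent.
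\end{itemize}

\section{Apertures over perfectoid rings}\label{sec:perf}

\subsection{The display group}

For an $\cO$-algebra $A$ and $\eta\in A$, grade $A[u,t]/(ut-\eta)$ with $t$ in degree $1$ and $u$ in degree $-1$. The cocharacter $\mu$ defines a $G$-torsor $\cP_\mu$ on the Rees stack $[\Spec(A[u,t]/(ut-\eta))/\Gm]$. Let $\cH(A,\eta)$ be its automorphism group. Its elements are the $\Gm$-equivariant maps $\Spec A[u,t]/(ut-\eta)\to G_{\cO}$, where $\Gm$ acts on $G_{\cO}$ by conjugation through $\mu$. Setting $t=1$ and $u=1$ gives homomorphisms
\[
\tau,\sigma':\cH(A,\eta)\to G(A),
\]
respectively. This is Lau's display group~\cite{LaF}; it is also the interpolation of Drinfeld--Gaitsgory~\cite{DG}. We index the weight spaces $\Lie G_{\cO}=\bigoplus_i\mathfrak g_i$ as in~\cite{GM}, so that $\mathfrak g_i$ is paired with $u^i$ for $i>0$. Thus $\mu$ is $1$-bounded when $\mathfrak g_i=0$ for $i>1$.

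\begin{lemma}\label{lem:H}
\begin{enumerate}
\item $\cH$ is a smooth affine group scheme over $\cO[\eta]$. Its Lie algebra is $\bigoplus_i\mathfrak g_i[\eta]$, and the derivative of $\tau$ is multiplication by $\eta^{\max(i,0)}$ on the $i$-th summand.
\item The map $(\tau,\sigma'):\cH\to G\times G$ is a monomorphism, and $\tau$ and $\sigma'$ are isomorphisms where $\eta$ is invertible.
\item If $\eta$ is a non-zero divisor in $A$, then $h\in\cH(A[1/\eta],\eta)$ belongs to $\cH(A,\eta)$ if and only if $\tau(h)$ and $\sigma'(h)$ belong to $G(A)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Each graded piece of $A[u,t]/(ut-\eta)$ is free of rank one over $A$, on a power of $t$ or of $u$. The coordinate ring of $G_{\cO}$ has finitely many homogeneous generators and relations, so $\cH$ is affine and finitely presented. It is formally smooth because $G$ is smooth and $\Gm$ has no higher cohomology. The Lie algebra is read off from the graded pieces.

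Degree by degree, one sees that $A[u,t]/(ut-\eta)$ injects into $A[t^{\pm1}]\times A[u^{\pm1}]$. It equals both factors if $\eta$ is a unit, and it is their intersection in $A[1/\eta][t^{\pm1}]$ if $\eta$ is a non-zero divisor. This gives (2) and (3).
\end{proof}

\subsection{Windows and the \'etale realization}\label{subsec:windows}

Let $S$ be a perfectoid $\cO$-algebra, and let $\xi$ generate $\ker\theta$. Write $\varphi$ for the Witt vector Frobenius and set $\sigma=\varphi\circ\sigma'$. Let $\cW(S)$ be the groupoid whose objects are the elements of $G(W_n(S^\flat))$, and whose arrows $g_1\to g_2$ are the elements $h\in\cH(W_n(S^\flat),\xi)$ with
\begin{equation}\label{eq:arrow}
\tau(h)\,g_1=g_2\,\sigma(h).
\end{equation}
The filtered prismatization of $S$ is the formal Rees stack of $(W(S^\flat),\xi)$. Consequently $\BT{n}$ is the stackification of $\cW$ on the $p$-completely \'etale site of $S$; see~\cite[\S\S5.5, 6.10, 9.2]{GM}. This description does not use $1$-boundedness.

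Replacing $\xi$ by $\epsilon\xi$ amounts to rescaling $u$. This identifies the two versions of $\cW(S)$, multiplying objects by $\varphi(\mu(\epsilon))^{\pm1}$. In this sense $\cW(S)$ is independent of $\xi$.

An object $x\in\BT{n}(S)$ restricts on the locus $t\ne0$ to a $G$-torsor $\cP_x$ over the $\xi$-complete ring $W_n(S^\flat)$; here we algebraize using~\cite[Corollary 1.5]{BHL}. Once $\xi$ is inverted, the loci $t\neq0$ and $u\ne0$ coincide. So $x$ gives an isomorphism $\varphi^*\cP_x\simeq\cP_x$ over $W_n(S^\flat[1/\xi_0])$, that is, an object
\[
\Tet(x)\in\Lambda(S^\flat[1/\xi_0])\simeq\Lambda(S[1/p]).
\]
By (F4), this also defines $\Tet$ over every $p$-complete $p$-torsion free $\cO$-algebra.

\begin{lemma}\label{lem:integral}
\begin{enumerate}
\item The functor $\Tet$ is faithful on $\BT{n}(\cO_C)$.
\item Let $S$ be perfectoid and $p$-torsion free, let $x_1,x_2\in\BT{n}(S)$, and let $\gamma:\Tet(x_1)\simeq\Tet(x_2)$. There are finitely many $w_i\in S[1/p]$ with the following property: for every $a:S\to\cO_C$, the isomorphism $a^*\gamma$ comes from an isomorphism $a^*x_1\simeq a^*x_2$ if and only if $|a(w_i)|\le1$ for all $i$.
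\end{enumerate}
\end{lemma}
\begin{proof}
We have $\BT{n}(\cO_C)=\cW(\cO_C)$. The isomorphisms $\Tet(g_1)\simeq\Tet(g_2)$ are the solutions of~\eqref{eq:arrow} in $\cH(W_n(C^\flat),\xi)$, which gives (1). If $h$ is such a solution and $\tau(h)$ is integral, then $\sigma(h)$ is integral by~\eqref{eq:arrow}. Hence so is $\sigma'(h)$, and so is $h$ by Lemma~\ref{lem:H}.

The condition in (2) therefore says that $a^*\gamma$ is a $W_n(\cO_C^\flat)$-point of $\Isom(\cP_{x_1},\cP_{x_2})$. Embed this scheme as a closed subscheme of an affine space over $W_n(S^\flat)$. The coordinates of $\gamma$ have finitely many Witt components $v_i\in S^\flat[1/\xi_0]$, and we can take $w_i=v_i^\sharp$.
\end{proof}

\subsection{The tilted stack}

For a $k[z]$-algebra $R$, set $H(R)=\cH(W_n(R),p-[z])$. By Lemma~\ref{lem:H}, $H$ is a smooth affine group scheme over $k[z]$, isomorphic to $G_n$ via $\tau$ where $z\ne0$. Let it act on $G_n\otimes k[z]$ by $g\mapsto\tau(h)g\sigma(h)^{-1}$.

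\begin{definition}
The \defnword{tilted stack} is the quotient $\cD=\cD^G=[(G_n\otimes k[z])/H]$.
\end{definition}

As in \S\ref{subsec:windows}, the locus $z\ne0$ in $\cD$ classifies $G_n$-torsors with an isomorphism to their Frobenius pullback. So it is $\Lambda\times\Spec k[z^{\pm1}]$. If $S$ is perfectoid and $z\in S^\flat$ satisfies $\xi\equiv p-[z]$ modulo $p^n$, then $\cW(S)$ is the action groupoid of $H(S^\flat)$ on $G_n(S^\flat)$.

\begin{lemma}\label{lem:D}
\begin{enumerate}
\item Via the source and target maps, the coordinate ring of $H\times G_n$ has a presentation
\[
k[G_n\times G_n][z][y_1,\ldots,y_m]/(f_1,\ldots,f_m),
\]
in which $(f_i)$ is Koszul regular modulo $z$, and $\det(\partial f_i/\partial y_j)$ divides a power of $z$ in the quotient.
\item If $\mathfrak g_i=0$ for all $i>0$, then $\cD$ is \'etale over $k[z]$. If $\mu$ factors through a smooth closed subgroup $G'\subset G$ with $\mathfrak g_i\subset\Lie G'_{\cO}$ for all $i>0$, then $\cD^{G'}\to\cD^G$ is \'etale.
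\end{enumerate}
\end{lemma}
\begin{proof}
The schemes $H\times G_n$ and $(G_n\times G_n)\otimes k[z]$ are smooth over $k[z]$, of the same dimension, and have free modules of differentials. So the conormal module of any presentation is stably free, and it becomes free after adding variables. By~\cite[Tag 07CF]{St}, we can arrange that the equations form a basis of it. There are then as many equations as variables, and they cut out a subscheme of the expected codimension modulo $z$. Where $z\ne0$, the map is a base-change of the diagonal of $\Lambda$, so it is \'etale. This proves (1).

Since $\sigma$ factors through Frobenius, its derivative vanishes. So the tangent complex of $\cD$ over $k[z]$ is $d\tau:\Lie H\to\Lie G_n$. Over a ring $R$, this map is obtained from the one in Lemma~\ref{lem:H}(1) by tensoring with the square-zero ideal $\ker(W_n(R[\epsilon]/\epsilon^2)\to W_n(R))$. The summands with $i\le0$ are acyclic, and (2) follows.
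\end{proof}

The next construction uses the group scheme that Drinfeld attaches to a Frobenius module~\cite{DrF}.

\begin{construction}\label{const:Z}
Choose a faithful representation $r$ of $G_n$ over $\Field_p$. Let $\cM$ be the vector bundle on $\cD$ associated with the representation $r\tau\oplus r\sigma'$ of $H$. By Lemma~\ref{lem:H}(2), this representation is faithful on the fiber $H_k$ at $z=0$.

Where $z\ne0$, we have $\cM\simeq\mathbb M\otimes_{\Field_p}\Rg$, with $\mathbb M$ the $\Field_p$-local system on $\Lambda$ given by $r\oplus r$. So $\cM[1/z]$ has the Frobenius-linear endomorphism $\Phi(m\otimes a)=m\otimes a^p$, whose linearization is an isomorphism. Multiplying the lattice $\cM$ by a power of $z$, we can assume that $\Phi(\cM)\subset z\cM$. Set
\[
Z=\Spec_{\cD}\bigl(\Sym(\cM)/(m^p-\Phi(m):m\in\cM)\bigr).
\]
This is finite flat over $\cD$, and it has the following properties:
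\begin{enumerate}
\item Over the atlas $G_n\otimes k[z]$, it is given by equations $y_i^p=\sum_ja_{ij}y_j$, where $\det(a_{ij})$ divides a power of $z$.
\item Where $z\ne0$, it is pulled back from the finite \'etale cover $\Sigma=\mathbb M^\vee$ of $\Lambda$. Each $\Gamma_i$ acts faithfully on the corresponding fiber of $\Sigma$.
\item Modulo $z$, the bundle $\cM$ is a direct summand of $\Rg_Z$.
\end{enumerate}
\end{construction}

\section{Algebraization}\label{sec:alg}

\subsection{Newton's method}

Let $P$ be a ring and let $\varpi\in P$. Say that a $P$-algebra $B$ is \defnword{standard of height $c$} if it is the $\varpi$-adic completion of an algebra $P[y_1,\ldots,y_m]/(f_1,\ldots,f_m)$, and $\det(\partial f_i/\partial y_j)$ divides $\varpi^c$ in $B$. The following is classical; compare~\cite{El}.

\begin{lemma}\label{lem:newton}
Let $B$ be standard of height $c$. Let $S$ be a $\varpi$-adically complete $P$-algebra that is either reduced or $\varpi$-torsion free.
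\begin{enumerate}
\item If $e>2c$, every $P$-algebra map $B\to S/\varpi^e$ agrees modulo $\varpi^{e-c}$ with a $P$-algebra map $B\to S$.
\item Two $P$-algebra maps $B\to S$ that agree modulo $\varpi^{c+1}$ are equal.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $a\in S^m$ satisfy $f(a)=\varpi^ew$. Since $e>c$, the determinant of the Jacobian matrix $f'(a)$ divides $\varpi^c$ in $S$. So there is a matrix $M$ with $f'(a)M=Mf'(a)=\varpi^c$. Then $a-\varpi^{e-c}Mw$ is a solution modulo $\varpi^{2(e-c)}$. As $2(e-c)>e$, iterating proves (1).

Suppose that two solutions differ by $\delta\in\varpi^rS^m$ with $r>c$. Taylor expansion gives $\varpi^c\delta\in\varpi^{2r}S^m$. Under either hypothesis on $S$, the ideal $\varpi S$ has no $\varpi$-torsion, so $\delta\in\varpi^{2r-c}S^m$. Iterating shows that $\delta=0$.
\end{proof}

\subsection{Algebraizing schemes of isomorphisms}

For general results on gluing a formal scheme to an algebraic generic fiber, see~\cite{AY}. We need a case in which the result is affine.

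Let $P^\alg$ be a smooth algebra over a base ring, with $p$-adic completion $P$. Let $\lambda_1,\lambda_2\in\Lambda(P^\alg[1/p])$, and write $\Isom(\lambda_1,\lambda_2)=\Spec L^\alg$. Let $B$ be $p$-completely smooth over the base ring, with a map $P\to B$ that is \'etale on rigid generic fibers. Finally, let $\iota:L^\alg\to B[1/p]$ be a map of $P^\alg$-algebras.

\begin{proposition}\label{prop:weier}
Suppose that there are an integral faithfully flat $P$-algebra $\widetilde P$, objects $x_1,x_2$ of $\BT{n}$ over its completion, and identifications $\Tet(x_i)\simeq\lambda_i$, with the following property: for every $a:\widetilde P\to\cO_C$, the map $\iota$ carries $\Hom_P(B,\cO_C)$ bijectively onto the subset
\[
\Isom(a^*x_1,a^*x_2)\subset\Isom(a^*\lambda_1,a^*\lambda_2).
\]
Then $B^\alg=B\times_{B[1/p]}L^\alg$ is of finite type over the base ring, with completion $B$ and with $B^\alg[1/p]=L^\alg$.
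\end{proposition}
\begin{proof}
The algebra $L=L^\alg\otimes_{P^\alg}P$ is a regular affinoid algebra. The map $\Sp B[1/p]\to\Sp L$ is \'etale and injective on $C$-points. We first show that its image is a Weierstrass domain.

Let $L'$ be a factor of $L$ that is a domain. Let $\overline P$ be the integral closure of $P$ in an algebraic closure $\Omega$ of the fraction field of $L'$. Its completion $S$ is perfectoid by~\cite[Lemma 3.10]{BMS}. Choose a $P$-algebra map $\widetilde P\to\overline P$. The inclusion $L'\subset\overline P[1/p]$ gives an isomorphism $\Tet(x_1)\simeq\Tet(x_2)$ over $S[1/p]$. Let $w_i$ be the elements attached to it by Lemma~\ref{lem:integral}. Since $S[1/p]=\overline P[1/p]+S$, we can take them in $\overline P[1/p]$. The coefficients $f_{ij}$ of their minimal polynomials over the fraction field of $L'$ then lie in $L'$.

Let $b$ be a $C$-point of $\Sp L'$, and extend it to $a:\overline P\to\cO_C$. By hypothesis, $b$ is in the image if and only if $|a(w_i)|\le1$ for all $i$. The same holds for $a\circ\gamma$, for every automorphism $\gamma$ of $\Omega$ over $L'$. So $b$ is in the image if and only if all conjugates of all the $w_i$ are integral at $a$. This says that $|b(f_{ij})|\le1$ for all $i,j$.

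Collecting the $f_{ij}$ over all factors $L'$ gives a finite set $f\subset L$, and (F3) shows that $B[1/p]\simeq L\langle f\rangle$. As $L^\alg$ is dense in $L$, we can assume that $f$ comes from $L^\alg$. Let $B'$ be the integral closure of $P^\alg[f]$ in $L^\alg$. It is normal and of finite type, with $B'[1/p]=L^\alg$ and $\widehat{B'}[1/p]=L\langle f\rangle$. By (F2), both $\widehat{B'}$ and $B$ are the ring of power-bounded elements in $L\langle f\rangle$. Hence $\widehat{B'}=B$ and $B'=B^\alg$.
\end{proof}

\subsection{The $1$-bounded case}

The existence of an algebraization with affine diagonal is due to Madapusi--Youcis~\cite{MY}. We include a proof in order to have the following form of it.

\begin{theorem}\label{thm:alg}
Suppose that $\mu$ is $1$-bounded, and let $D$ be as in Theorem~\ref{thmA}. There is a smooth Artin stack $X$ of finite type over $D$, with affine diagonal, such that $X^\wedge_p\simeq\BT{n}$ and $X[1/p]\simeq\Lambda\times\Spec D[1/p]$. For every $p$-torsion free $D$-algebra $R$, we have
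\begin{equation}\label{eq:glue}
X(R)\xrightarrow{\simeq}\BT{n}(\widehat R)\times_{\Tet,\Lambda(\widehat R[1/p])}\Lambda(R[1/p]).
\end{equation}
In particular, $X(R)\simeq\BT{n}(\widehat R)$ if $R$ is also Henselian along $p$.
\end{theorem}
\begin{proof}
By~\cite[Theorem D]{GM}, there is a smooth affine $D$-scheme $U$ with a smooth surjection $x:U^\wedge_p\to\BT{n}$, and the associated groupoid is an affine formal scheme $\Spf B$. By (F1), after replacing $U$ by an \'etale neighborhood of its special fiber, $\Tet(x)$ descends to a map $\lambda:U[1/p]\to\Lambda$. We add copies of $\Spec D[1/p]$ to $U$ so that $U[1/p]$ surjects onto $\Lambda\times\Spec D[1/p]$.

The cotangent complex of $\BT{n}$ is pulled back from that of a map of Weil restrictions along $\Int_p\to\Int/p^n\Int$, so its cohomology is killed by $p^n$; see~\cite[\S\S3.5, 8.8]{GM}. Hence $\Spf B\to(U\times U)^\wedge_p$ is unramified on rigid generic fibers. It is \'etale there, because both sides are smooth of the same dimension. Proposition~\ref{prop:weier} now applies with $\widetilde P=P$. The groupoid structures on $\Spf B$ and $\Isom(\pr_1^*\lambda,\pr_2^*\lambda)$ glue to one on $\Spec B^\alg\rightrightarrows U$. Both projections are smooth, since they are so after completing and after inverting $p$. Let $X$ be the quotient stack.

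The right side of~\eqref{eq:glue} is an \'etale stack by (F4). Since $R=\widehat R\times_{\widehat R[1/p]}R[1/p]$, the groupoid of $R$-points of $\Spec B^\alg\rightrightarrows U$ maps fully faithfully to it. So we only need to show that each object $(y,\lambda',\gamma)$ of the right side comes from $U$ \'etale locally on $R$. This is clear away from $p$.

Near $p=0$, we can assume that $y$ lifts to $a\in U(\widehat R)$. Fix a large integer $e$. As $U$ is smooth, after passing to an \'etale neighborhood of $\Spec R/p$ we can find $a'\in U(R)$ congruent to $a$ modulo $p^e$. The map $\Spec B^\alg\to U\times U$ is a map of smooth $D$-schemes that is \'etale away from $p$. So finitely many affine opens with standard completions cover its source. Apply Lemma~\ref{lem:newton}, locally on $\Spf\widehat R$, to the identity arrow modulo $p^e$. The resulting arrows glue by uniqueness, and give an isomorphism $a'^*x\simeq y$. Finally, $\gamma$ descends by (F1) to an isomorphism $a'^*\lambda\simeq\lambda'$ on a further \'etale neighborhood.

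The last assertion follows from~\eqref{eq:glue} and (F1).
\end{proof}

\section{Untilting at finite level}\label{sec:untilt}

\subsection{Towers}

Choose $z_s\in\cO_C$ with $z_0=p$ and $z_{s+1}^q=z_s$, and set $\cO_s=\cO[z_s]$. We identify $\cO_s/p$ with $k[z]/z^{q^s}$ via $z_s\mapsto z$. Choose a smooth $\cO$-algebra $A$ lifting $k[G_n]$, and an $\cO$-linear lift to $\widehat A$ of the $q$-power Frobenius. This lift is finite and faithfully flat. Set
\[
A_s=\widehat A\otimes_{\cO}\cO_s,\quad A^\flat=k[G_n][[z]],\qquad P_s=A_s\widehat\otimes_{\cO_s}A_s,\quad P^\flat=k[G_n\times G_n][[z]].
\]
Let $(E_s,E^\flat)$ stand for either pair. The Frobenius lift and the inclusions $\cO_s\subset\cO_{s+1}$ make $(E_s)$ a tower. We have $E_s/p=E^\flat/z^{q^s}$, and the transition maps reduce to the $q$-power map.

For any tower, the subscript $\infty$ will denote the $p$-completed colimit. If $S$ is a perfectoid $E_\infty$-algebra, the maps $E^\flat\to E_s/p\to S/p$ assemble into a map $E^\flat\to S^\flat$. We then have $\theta([z])=p$, and we use the generator $\xi=p-[z]$.

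Now let $B^\flat$ be a standard $E^\flat$-algebra of height $c$ with respect to $z$, whose equations are Koszul regular modulo $z$. For $q^s>2c$, reduce the equations modulo $z^{q^s}$ and lift them to $E_s$. Let $B_s$ be the resulting complete $E_s$-algebra. It is flat over $\cO_s$ by Koszul regularity, and $B_s/p=B^\flat/z^{q^s}$. It is standard of height $c$ with respect to $z_s$, because an element congruent to $z_s^c$ modulo $p$ is $z_s^c$ times a unit.

\begin{lemma}\label{lem:tower}
There are maps $B_s\to B_{s+1}$ over $E_s\to E_{s+1}$ with the following properties.
\begin{enumerate}
\item $B_\infty$ is perfectoid and $p$-torsion free.
\item For perfectoid $E_\infty$-algebras $S$, there are natural bijections
\[
\Hom_{E_\infty}(B_\infty,S)\xrightarrow{\simeq}\Hom_{E_s}(B_s,S)\xrightarrow{\simeq}\Hom_{E^\flat}(B^\flat,S^\flat),
\]
whose composition is independent of $s$. The first is restriction. The second, written $b\mapsto b^\flat$, is characterized by $b\equiv\pi_s\circ b^\flat$ modulo $z_s^{q^s-c}$.
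\end{enumerate}
\end{lemma}
\begin{proof}
The $q$-power map $B^\flat/z^{q^s}\to B^\flat/z^{q^{s+1}}$ gives an $E_s$-algebra map $B_s\to B_{s+1}/p$. By Lemma~\ref{lem:newton}, it agrees modulo $z_s^{q^s-c}$ with a unique map $B_s\to B_{s+1}$.

Let $\varpi\in\cO_2$ be the power of $z_2$ with $\varpi^{p^2}=p$. Since $q^s/p\le q^s-c$, the transition maps are the $q$-power map modulo $\varpi^p$. So $B_\infty/\varpi^p$ is the quotient by $z^{1/p}$ of the colimit perfection of $B^\flat$. Hence Frobenius is an isomorphism $B_\infty/\varpi\to B_\infty/\varpi^p$. As $B_\infty$ is $p$-torsion free, it is perfectoid by~\cite[Lemma 3.10]{BMS}.

Next, $\pi_s$ identifies $E^\flat$-algebra maps $B^\flat\to S^\flat/z^{q^s}$ with $E_s$-algebra maps $B_s\to S/p$. Applying Lemma~\ref{lem:newton} to both $S$ and $S^\flat$ gives the bijection $b\mapsto b^\flat$. Raising its defining congruence at level $s+1$ to the $q$-th power gives the congruence at level $s$ for the restriction to $B_s$. So these bijections are compatible with restriction, and (2) follows.
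\end{proof}

\subsection{The untilted stack}

We apply Lemma~\ref{lem:tower} to three algebras:
\begin{itemize}
\item $A^\flat$ itself, which shows that $A_\infty$ is perfectoid;
\item the completed coordinate ring $B^\flat$ of $H\times G_n$ over $P^\flat$, using Lemma~\ref{lem:D}(1);
\item the coordinate ring $J^\flat$ of $Z$ over $A^\flat$. Here we lift only the coefficients $a_{ij}$ of Construction~\ref{const:Z}, so that $J_s$ is finite free over $A_s$.
\end{itemize}
Fix $c$ such that $B^\flat$ and $J^\flat$ are both standard of height $c$.

\begin{proposition}\label{prop:Y}
For all large $s$, there is a smooth groupoid $\cR\rightrightarrows U$ of smooth affine $\cO_s$-schemes whose quotient $Y$ has generic fiber $\Lambda$, and which has the following properties.
\begin{enumerate}
\item Modulo $z_s^{q^s-c}$, the groupoid is isomorphic to $H\times G_n\rightrightarrows G_n$ modulo $z^{q^s-c}$. In particular, the special fiber of $Y$ is $Y_k=[G_{n,k}/H_k]$.
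\item There is a vector bundle $\cV$ on $Y$ whose generic fiber is the permutation representation on $\Sigma$, and whose special fiber is $\Rg_Z/z$.
\item If $\mu$ is $1$-bounded, there is a map $f:Y\to X\otimes_D\cO_s$ with finite diagonal, which is the identity of $\Lambda$ on generic fibers and an equivalence on $\kappa$-points.
\end{enumerate}
\end{proposition}
\begin{proof}
\emph{Step 1: descent to finite level.} The tautological point of $G_n(A_\infty^\flat)$ is an object $x_\infty\in\BT{n}(A_\infty)$. By Lemma~\ref{lem:tower}, the identity of $B_\infty$ corresponds to a map $B^\flat\to B_\infty^\flat$. This gives an isomorphism $\beta:\pr_1^*x_\infty\simeq\pr_2^*x_\infty$ over $B_\infty$. In the same way we get a $J_\infty^\flat$-point of $Z$. By tilting, it gives a section over $J_\infty[1/p]$ of the pullback of $\Sigma$ along $\Tet(x_\infty)$.

The uncompleted colimits of our towers are $p$-torsion free and Henselian along $p$. By (F1), for all large $s$, the object $\Tet(x_\infty)$ descends to $\lambda_s\in\Lambda(A_s[1/p])$, the isomorphism $\Tet(\beta)$ descends to $B_s[1/p]$, and the section descends to a map
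\begin{equation}\label{eq:J}
\Spec J_s[1/p]\to\lambda_s^*\Sigma.
\end{equation}
If $\mu$ is $1$-bounded, Theorem~\ref{thm:alg} gives $\BT{n}(A_\infty)=X(\colim A_s)=\colim X(A_s)$. In this case we arrange that $x_\infty$ descends to $x_s\in\BT{n}(A_s)$ and that $\lambda_s=\Tet(x_s)$.

Let $(a_1,a_2)$ be a map $P_\infty\to\cO_C$. By Lemma~\ref{lem:tower} and naturality, $\beta$ induces the bijection
\begin{equation}\label{eq:points}
\Hom_{P_s}(B_s,\cO_C)\xrightarrow{b\mapsto b^\flat}\Hom_{P^\flat}(B^\flat,\cO_C^\flat)=\Isom(a_1^*x_\infty,a_2^*x_\infty).
\end{equation}
Every $\cO_C$-point of $A_s$ extends to an $\cO_\infty$-algebra map $A_\infty\to\cO_C$. So the same lemma shows that~\eqref{eq:J} is bijective on $C$-points of the corresponding affinoids. Being a map of finite \'etale covers, it is an isomorphism.

\emph{Step 2: the groupoid.} By (F1), $\lambda_s$ descends to the generic fiber of an affine \'etale neighborhood of the special fiber of $\Spec(A\otimes_{\cO}\cO_s)$. Add copies of $\Spec\cO_s[1/p]$ to obtain a smooth affine scheme $U$, with completion $\Spf A_s$ and with a surjection $\lambda:U[1/p]\to\Lambda$.

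By~\eqref{eq:points}, Proposition~\ref{prop:weier} applies to $B_s$ with $\widetilde P=\colim_jP_j$. It gives an affine scheme $\cR$ of finite type over $U\times U$, with completion $\Spf B_s$ and generic fiber $\Isom(\pr_1^*\lambda,\pr_2^*\lambda)$. Both projections $\cR\to U$ are smooth on the generic and special fibers, and $\cR$ is flat over $\cO_s$. So they are smooth.

The generic fiber of $\cR\rightrightarrows U$ is a groupoid. Consider an $\cO_C$-point $(b_2,b_1)$ of $\cR\times_U\cR$, and extend its three vertices to $\cO_\infty$-algebra maps $A_\infty\to\cO_C$. By~\eqref{eq:points}, the composite $b_2b_1$ in the generic fiber is again an $\cO_C$-point of $\cR$, and $(b_2b_1)^\flat=b_2^\flat b_1^\flat$. Since $\cR\times_U\cR$ is smooth over $\cO_s$, (F2) shows that composition extends to $\cR$. The same argument applies to identities and inverses.

By the congruence defining $b\mapsto b^\flat$, this composition law agrees modulo $z_s^{q^s-c}$ with that of $H\times G_n$ at every $\cO_C$-point. By (F2), a function on $\cR\times_U\cR$ is divisible by $z_s^{q^s-c}$ as soon as all its values are. So the two laws are congruent, which proves (1).

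\emph{Step 3: the vector bundle.} Let $\alpha^\flat:\pr_1^*J^\flat\simeq\pr_2^*J^\flat$ be the descent datum for $Z$ over $B^\flat$. By Lemma~\ref{lem:newton}, there is a map of $B_s$-algebras $\alpha:\pr_1^*J_s\to\pr_2^*J_s$ congruent to $\alpha^\flat$ modulo $z_s^{q^s-c}$. It is an isomorphism, being so modulo $z_s$. The congruence shows that $\alpha$ and $\alpha^\flat$ correspond on $\cO_C$-points under Lemma~\ref{lem:tower}. Hence~\eqref{eq:J} identifies $\alpha[1/p]$ with the canonical descent datum for $\lambda_s^*\Sigma$.

By formal gluing~\cite[Tag 05ES]{St}, $J_s$ and the structure sheaf of $\lambda^*\Sigma$ glue to a vector bundle on $U$. Likewise, $\alpha$ and the canonical datum glue to an isomorphism between its two pullbacks to $\cR$. The cocycle condition holds, since it holds on the generic fiber. This proves (2).

\emph{Step 4: the map to $X$.} Set $X_s=X\otimes_D\cO_s$. By~\eqref{eq:glue}, the pair $(x_s,\lambda)$ defines a map $U\to X_s$. The affine scheme $U\times_{X_s}U$ has the same generic fiber as $\cR$, and by~\eqref{eq:points} it has the same $\cO_C$-points. By (F2), $\cR$ is therefore the normalization of the closure of the generic fiber in $U\times_{X_s}U$. We get a finite map $\cR\to U\times_{X_s}U$. It is a map of groupoids, as one checks on generic fibers. So it defines a map $f:Y\to X_s$ with finite diagonal.

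Every $\kappa$-point of $U$ or $\cR$ lifts to an $\cO_C$-point. Reducing~\eqref{eq:points} modulo the maximal ideal, we find that on $\kappa$-points $f$ is the composition
\[
[G_n(\kappa)/H_k(\kappa)]\xrightarrow{\ \pi_s^{-1}\ }\cW(\kappa)=\BT{n}(\kappa),
\]
where $\pi_s:\kappa^\flat\to\kappa$ is an isomorphism. This proves (3).
\end{proof}

\subsection{Perfectoid points}

\begin{proposition}\label{prop:points}
Suppose in addition that $s\ge n$ and $q^s\ge3c+1+(n+1)p^n$. Then $Y(S)\simeq\BT{n}(S)$, functorially in the perfectoid $\cO_s$-algebra $S$.
\end{proposition}
\begin{proof}
Define a groupoid $\overline{\cW}(S)$ as follows. Its objects are the elements of $G_n(S/z_s^{2c+1})$. Its arrows $g_1\to g_2$ are the images in $H(S/z_s^{c+1})$ of those elements of $H(S/z_s^{2c+1})$ that carry $g_1$ to $g_2$.

By Proposition~\ref{prop:Y}(1), reduction is a functor from the groupoid $\cR(S)\rightrightarrows U(S)$ to $\overline{\cW}(S)$. It is surjective on objects because $U$ is smooth, and it is fully faithful by Lemma~\ref{lem:newton}.

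Now choose $z\in S^\flat$ with $\pi_s(z)=z_s$. Then $\theta([z])\equiv z_s^{q^s}=p$ modulo $p^{s+1}$. So $\ker\theta$ contains an element $\xi\equiv p-[z]$ modulo $p^{n+1}$. Such an element is distinguished, and hence a generator~\cite[Remark 3.11]{BMS}. With this choice, $\cW(S)$ is the action groupoid of $H(S^\flat)$ on $G_n(S^\flat)$, and $\pi_s$ identifies $S^\flat/z^{q^s}$ with $S/p$. So reduction is a functor $\cW(S)\to\overline{\cW}(S)$, and it is an equivalence for the same reasons as before.

We claim that this functor is independent of $(z,\xi)$. Let $(z',\epsilon\xi)$ be another choice. By \S\ref{subsec:windows}, it is enough to show that $\epsilon$ maps to $1$ in $W_n(S^\flat/z^{2c+1})$. The Witt components of $[z]-[z']$ are divisible by $z^{q^s}$. So in $W_{n+1}(S^\flat)$ this element is $[z]^{n+1}$ times a Witt vector whose components are divisible by $z^{q^s-(n+1)p^n}$. In the same ring, $\xi$ divides $[z]^{n+1}$. Hence there are $\delta\in\ker(W(S^\flat)\to W(S^\flat/z^{2c+1}))$ and $w\in W(S^\flat)$ with
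\[
\xi(\epsilon-1-\delta)=p^{n+1}w.
\]
Then $p^{n+1}\theta(w)=0$. As $S$ is reduced, $p\theta(w)=0$, so $\xi$ divides $pw$. Since $\xi$ is a non-zero divisor in $W(S^\flat)$, we conclude that $p^n$ divides $\epsilon-1-\delta$. This proves the claim.

We now have functorial equivalences from both $\cW(S)$ and $\cR(S)\rightrightarrows U(S)$ to $\overline{\cW}(S)$. Stackifying for the $p$-completely \'etale topology gives $\BT{n}(S)\simeq\varprojlim_mY(S/p^m)$. The right side is $Y(S)$ by~\cite[Corollary 1.5]{BHL}.
\end{proof}

\section{The resolution property}\label{sec:res}

\subsection{A criterion}

\begin{lemma}\label{lem:crit}
Let $\mathcal X$ be a Noetherian Artin stack, and let $\varpi$ be a function on it that is a non-zero divisor. Suppose that:
\begin{enumerate}
\item every coherent sheaf killed by $\varpi$ is a quotient of a vector bundle on $\mathcal X$;
\item every coherent sheaf on $\mathcal X[1/\varpi]$ is a quotient of the restriction of a vector bundle on $\mathcal X$.
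\end{enumerate}
Then $\mathcal X$ has the resolution property.
\end{lemma}
\begin{proof}
Call a coherent sheaf \emph{good} if it is a quotient of a vector bundle. Let $\cE$ be a vector bundle, and let $\cF$ be coherent with $\varpi\cE\subset\cF\subset\cE$. By (1), there is a vector bundle $\cE'$ surjecting onto $\cF/\varpi\cE$. The kernel of the difference map $\cE\oplus\cE'\to\cE/\varpi\cE$ is a vector bundle, since this map is surjective and its target has Tor dimension at most $1$. The kernel projects onto $\cF$, so $\cF$ is good.

Taking preimages in a vector bundle and using induction on $m$, we deduce: if $\cF'$ is good and $\varpi^m\cF'\subset\cF\subset\cF'$, then $\cF$ is good.

Suppose that $\cF$ is $\varpi$-torsion free. By (2), there is a vector bundle $\cE$ with a surjection $\cE[1/\varpi]\to\cF[1/\varpi]$. After rescaling, the image $\cF'$ of $\cE$ satisfies $\varpi^m\cF'\subset\cF\subset\cF'$ for some $m$. So $\cF$ is good.

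In general, suppose that the $\varpi$-power torsion of $\cF$ is killed by $\varpi^m$ with $m\ge1$. Choose a vector bundle $\cE$ surjecting onto $\cF/\varpi\cF$. Then $\cE\times_{\cF/\varpi\cF}\cF$ surjects onto $\cF$. Its torsion is the torsion of $\varpi\cF$, which is killed by $\varpi^{m-1}$. We conclude by induction on $m$.
\end{proof}

\subsection{Vector bundles on $Y$}

Say that a vector bundle on $Y$, on $X\otimes_D\cO_s$ or on $X\otimes_D\cO$ is \defnword{rational} if its generic fiber comes from representations of the groups $\Gamma_i$ defined over $\Rat$. We keep track of this property in order to pass from $\cO$ to $D$ at the end.

The bundle $\cV$ is rational. Let $d$ be its rank, which is the degree of $\Sigma$. Since $\Gamma_i$ acts faithfully on the fiber of $\Sigma$, it has a free orbit on the $d$-th power of that fiber. So the generic fiber of $\cV^{\otimes d}$ contains the regular representation of every $\Gamma_i$.

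\begin{lemma}\label{lem:Yk}
Every coherent sheaf on $Y_k$ is a quotient of a rational vector bundle on $Y$.
\end{lemma}
\begin{proof}
Let $\mathscr C$ be the class of vector bundles on $Y_k$ that are such quotients. It is closed under sums, tensor products and quotients. Let $\cE\to\cF$ be a surjection with $\cE$ rational and $\cF\in\mathscr C$. For a sub-bundle $\cF'\subset\cF$, the kernel of $\cE\to\cF/\cF'$ is a vector bundle with the same generic fiber as $\cE$, and it surjects onto $\cF'$. So $\cF'\in\mathscr C$. Similarly, the dual of $\ker(\cE\to\cF)$ surjects onto $\mathcal{E}xt^1(\cF,\Rg_Y)$, which is the dual of $\cF$ on $Y_k$. So $\mathscr C$ is closed under duals.

By Proposition~\ref{prop:Y}(2) and Construction~\ref{const:Z}, $\mathscr C$ contains $\cM/z$, which comes from a faithful representation of $H_k$. Every finite dimensional representation of $H_k$ is a subquotient of a sum of tensor products of this one and its dual. So $\mathscr C$ contains the bundles attached to all such representations. Since $G_{n,k}$ is affine, every coherent sheaf on $Y_k=[G_{n,k}/H_k]$ is a quotient of one of them.
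\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
Lemma~\ref{lem:crit} applies to $Y$ with $\varpi=z_s$. Its first condition is Lemma~\ref{lem:Yk}, and sums of copies of $\cV^{\otimes d}$ verify the second. By Totaro's theorem, $Y\simeq[Q/\GL_N]$ with $Q$ quasi-affine. The scheme $Q$ is smooth because $Y$ is. Now apply Proposition~\ref{prop:points}, with $\cO'=\cO_s$.
\end{proof}

\subsection{Pushing forward with a Steinberg module}

Assume from now on in this section that $\mu$ is $1$-bounded, and let $f:Y\to X_s$ be as in Proposition~\ref{prop:Y}. The resolution property descends along finite faithfully flat maps by pushforward; see~\cite{Gr}. The next two results adapt this to $f$, which need not be representable.

\begin{lemma}\label{lem:proper}
The map $f$ is proper and flat. Its reduced fiber over any $\kappa$-point is $BK$ for an infinitesimal group scheme $K$, whose order is bounded independently of the point.
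\end{lemma}
\begin{proof}
Such a fiber has finite diagonal and a single $\kappa$-point, with no non-trivial automorphisms over $\kappa$. So its reduction is $BK$ with $K$ infinitesimal. The order of $K$ is bounded because the relative inertia of $f$ is finite over the quasi-compact stack $Y$.

Let $V\to X_s$ be smooth with $V$ affine, and let $Y_V$ be the base-change of $Y$. By~\cite{KM}, $Y_V$ is proper over its coarse moduli space $V'$, and $V'$ is separated and of finite type over $V$. The space $V'$ is flat over $\cO_s$. The map $V'\to V$ is an isomorphism on generic fibers and is bijective on $\kappa$-points. Since $V$ is normal, it is an isomorphism by Zariski's main theorem. So $f$ is proper.

Both $Y_V$ and $V$ are smooth over $\cO_s$, with the same generic fiber, and the fibers of $Y_V\to V$ have dimension zero. Miracle flatness, applied to a smooth atlas of $Y_V$, shows that $f$ is flat.
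\end{proof}

Choose $a\ge1$ such that all the groups $K$ have order at most $p^a$. Let $\mathrm{St}$ be the Weyl module for $\GL_d$ over $\Int$ with highest weight $(p^a-1)\cdot(d-1,\ldots,1,0)$. Its reduction modulo $p$ is the $a$-th Steinberg module, which is injective over the $a$-th Frobenius kernel of $\GL_d$~\cite[II.3.18, II.10.2]{Ja}. Let $\cS=\mathrm{St}(\cV)$ be the associated vector bundle on $Y$. It is rational and of positive rank.

\begin{proposition}\label{prop:steinberg}
\begin{enumerate}
\item The functor $\cF\mapsto f_*(\cF\otimes\cS)$ is exact on coherent sheaves on $Y$.
\item If $\cE$ is a vector bundle on $Y$, then $f_*(\cE\otimes\cS)$ is a vector bundle on $X_s$. For every coherent sheaf $\cF$ on $X_s$, we have $\cF\otimes f_*(\cE\otimes\cS)\xrightarrow{\simeq}f_*(f^*\cF\otimes\cE\otimes\cS)$.
\end{enumerate}
\end{proposition}
\begin{proof}
We can work over a smooth affine $V\to X_s$. Each $K$ in Lemma~\ref{lem:proper} is a subgroup of $H_\kappa$, so it acts faithfully on the fiber of $\cV$. It is killed by the $a$-th power of Frobenius. So it embeds in the $a$-th Frobenius kernel of $\GL_d$. Injective modules over a finite group scheme stay injective on restriction to a closed subgroup, and on tensoring with any module. Therefore $H^i(BK,\cF'\otimes\cS)=0$ for all $i>0$ and all coherent $\cF'$ on $BK$.

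Let $\cF$ be coherent on $Y_V$, and let $\mathfrak m$ be a closed point of the special fiber of $V$. Each $\cF/\mathfrak m^j\cF$ has a finite filtration whose graded pieces live on the reduced fiber over $\mathfrak m$. After extending the finite residue field to $\kappa$, this reduced fiber becomes $BK$. Hence $H^i(Y_V,\cF/\mathfrak m^j\cF\otimes\cS)=0$ for $i>0$.

As $f$ is proper, the sheaves $R^if_*(\cF\otimes\cS)$ are coherent and the theorem on formal functions holds~\cite[Theorem 11.1]{Ol}. So, for $i>0$, their completions at all such $\mathfrak m$ vanish. They also vanish on the generic fiber, where $f$ is an isomorphism. So they are zero, which proves (1).

By (1) and the flatness of $f$, the functor $\cF\mapsto f_*(f^*\cF\otimes\cE\otimes\cS)$ is exact on coherent sheaves on $V$. Using finite presentations, one identifies it with $\cF\mapsto\cF\otimes f_*(\cE\otimes\cS)$. Its exactness then says that the coherent sheaf $f_*(\cE\otimes\cS)$ is flat. This proves (2).
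\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
By Theorem~\ref{thm:alg} and Totaro's theorem, it is enough to verify the conditions of Lemma~\ref{lem:crit} for $X$ with $\varpi=p$.

We first explain how a rational vector bundle on $X_s$ yields a vector bundle on $X$. Its pushforward along the finite flat map $X_s\to X\otimes_D\cO$ is again a rational vector bundle. Choose $\Gamma_i$-stable $\Int$-lattices in the corresponding $\Rat$-representations. These extend the generic fiber of the pushforward to a vector bundle on $X[1/p]$. The map $D\to\cO$ is flat and is an isomorphism modulo $p$. So formal gluing~\cite[Tag 05ES]{St} produces a vector bundle on $X$.

Let $\cF$ be a coherent sheaf on the special fiber of $X$, which is also the special fiber of $X_s$. By Lemma~\ref{lem:Yk}, there is a surjection $\cE\to f^*\cF$ with $\cE$ a rational vector bundle on $Y$. Proposition~\ref{prop:steinberg} gives surjections
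\[
f_*(\cE\otimes\cS)\otimes(f_*\cS)^\vee\longrightarrow\cF\otimes f_*\cS\otimes(f_*\cS)^\vee\longrightarrow\cF.
\]
For the second, note that $f_*\cS$ has the same generic fiber as $\cS$, so it has positive rank everywhere. The source is a rational vector bundle on $X_s$, and the associated vector bundle on $X$ surjects onto $\cF$. This verifies condition (1).

The bundle $f_*(\cV^{\otimes d}\otimes\cS)$ is rational, and its generic fiber contains the regular representation of every $\Gamma_i$. For this bundle, choose the $\Int$-lattices so that they have $\Int[\Gamma_i]$ as a direct summand. A coherent sheaf on $X[1/p]$ is a collection of finitely generated $D[1/p][\Gamma_i]$-modules. So it is a quotient of a sum of copies of the resulting bundle. This verifies condition (2).
\end{proof}

\section{The necessity of ramification}\label{sec:sharp}

In this section $G$ is reductive, and we prove Theorem~\ref{thmC}. The implication (1)$\Rightarrow$(2) is~\cite[Theorem D]{GM}. So suppose that (2) holds and that $\mu$ is not minuscule.

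\subsection{A Galois representation}

Choose a maximal torus $T$ of $G$ and a Borel subgroup containing it, both defined over $\Int_p$. After conjugation, $\mu$ factors through $T_{\cO}$ and has weights $\ge0$ on the positive root spaces. Let $\nu$ be the sum of the Galois conjugates of $\mu$. Let $P\subset G$ be the parabolic subgroup on which $\nu$ has weights $\ge0$, and let $M$ be its Levi quotient. Then $\mu$ is central in $M$, and $\Lie P_{\cO}$ contains $\mathfrak g_i$ for all $i>0$. These are the groups that define the $\mu$-ordinary locus in~\cite[\S9.5]{GM}.

Some irreducible component of the root system has a highest root of $\mu$-weight at least $2$. Consider the roots in this component and in its Galois conjugates. Let $\mathsf N\subset P$ be generated by the root groups of those among them with maximal $\nu$-weight. Then $\mathsf N$ is a vector group over $\Int_p$ on which $T$ acts linearly. It is normal in $P$ and central in the unipotent radical of $P$. The weights of $\mu$ on $\Lie\mathsf N$ are $\ge0$, and one of them is $\ge2$.

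The cocharacter $\mu$ determines a map $\mathrm{Res}_{\cO/\Int_p}\Gm\to T$. Pushing the aperture of a Lubin--Tate formal $\cO$-module along it gives a $(T,\mu)$-aperture $x_0$ over $\cO$; see~\cite[\S\S10.4, 11.7, 11.8]{GM}. Let $\mathbb V$ be the Galois representation on $\Lie\mathsf N$ given by the \'etale realization of $x_0$. It is obtained from the Lubin--Tate character through the same map. So it is Hodge--Tate, and its weights are those of $\mu$ on $\Lie\mathsf N$.

For an $n$-truncated $(P,\mu)$-aperture $x$ over $\cO_C$, let $\mathsf N(x)$ be the group of its automorphisms that take values in $\mathsf N$. Since $P$ acts on $\mathsf N$ through $M$, this group depends only, and functorially, on the induced $(M,\mu)$-aperture.

\begin{lemma}\label{lem:N}
For the $n$-truncation of $x_0$ over $\cO_C$, we have $\mathsf N(x_0)=\mathbb V/p^n\mathbb V$.
\end{lemma}
\begin{proof}
Represent this truncation by $g\in T(W_n(\cO_C^\flat))$. The group $\mathbb V/p^n\mathbb V$ consists of the $\mathsf N$-valued solutions over $W_n(C^\flat)$ of $\tau(h)g=g\sigma(h)$. We have to show that they are all integral. Set $v=\sigma'(h)\in\Lie\mathsf N\otimes W_n(C^\flat)$. Since the weights are $\ge0$, the vector $\tau(h)$ is obtained from $v$ by applying an integral matrix. By the equation, so is $\varphi(v)$.

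The $W_n(\cO_C^\flat)$-module generated by the coordinates of $v$ is therefore stable under $\varphi$. It is finitely generated, so the iterated $p$-th powers of the Witt components of these coordinates are bounded. Hence $v$ is integral. So is $\tau(h)$, and so is $h$ by Lemma~\ref{lem:H}(3).
\end{proof}

\subsection{Finite flat models}

\begin{proof}[Proof of Theorem~\ref{thmC}]
Let $\cO''\subset\cO_C$ be the completed maximal unramified extension of $\cO'$, and let $I$ be the absolute Galois group of $\cO''[1/p]$. Let $n$ be one of the integers in (2), and let $\mathcal Y$ be the corresponding formal stack. As $\mathcal Y$ is smooth, the image of $x_0$ in $\BT{n}(\kappa)\simeq\mathcal Y(\kappa)$ lifts to a point $y\in\mathcal Y(\cO'')$. By functoriality, $y$ gives an $I$-equivariant object $x\in\BT{n}(\cO_C)$. Its reduction to $\kappa$ is equivariantly identified with that of $x_0$.

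By Lemma~\ref{lem:D}(2), the map $\cD^P\to\cD^G$ is \'etale, and $\cD^M$ is \'etale over $k[z]$. The ring $\cO_C^\flat$ is strictly Henselian. So $x$ lifts, uniquely up to unique isomorphism, to a $(P,\mu)$-aperture $x^P$ with the same reduction as $x_0$. Likewise, there is a unique isomorphism between the $(M,\mu)$-apertures induced by $x^P$ and by $x_0$ that lifts the identity over $\kappa$. By uniqueness, all of this is $I$-equivariant. Lemma~\ref{lem:N} now gives an $I$-equivariant embedding
\[
\mathbb V/p^n\mathbb V\simeq\mathsf N(x^P)\hookrightarrow\mathrm{Aut}(x)=\underline{\mathrm{Aut}}(y)(\cO_C).
\]

The formal group scheme $\underline{\mathrm{Aut}}(y)$ is affine over $\cO''$. Evaluation maps its coordinate ring to the ring of $I$-equivariant functions $\mathbb V/p^n\mathbb V\to\cO_C$, which is finite flat over $\cO''$ by the Ax--Sen--Tate theorem. The image is the coordinate ring of a finite flat subgroup scheme with generic fiber $\mathbb V/p^n\mathbb V$.

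Thus $\mathbb V/p^n\mathbb V$ has a finite flat model over $\cO''$ for infinitely many $n$. Taking schematic closures of subgroups, we see that it has one for all $n$. By Raynaud~\cite[Proposition 2.3.1]{Ra}, $\mathbb V$ is then the Tate module of a $p$-divisible group over $\cO''$. By Tate~\cite{Ta}, its Hodge--Tate weights lie in $\{0,1\}$. But one of them is at least $2$, which is a contradiction.
\end{proof}

\end{document}
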